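\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Sch}{\mathfrak S}

\title{More Than $2^{n^2/3}$ Pseudoline Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the number $B_n$ of simple arrangements of $n$ pseudolines exceeds $2^{0.334n^2}$ for all sufficiently large $n$. The best constant known before was $0.2721$, due to Cort\'es K\"uhnast, Dallant, Felsner and Scheucher (2024). Recent constructions perturb a few bundles of parallel lines, and postpone the crossings inside each bundle to a recursive step. We instead spread these crossings over the regions where the bundle meets the others, so that their locations also contribute to the count. The main contribution is then given by a classical product formula, and the rest comes from local moves whose expected number we bound with determinants. The proof needs no computer enumeration.
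\end{abstract}

\section{Introduction}

A simple pseudoline arrangement of order $n$ consists of $n$ unbounded $x$-monotone curves in the plane, any two of which meet in exactly one point and cross there, and no three of which share a point. We number the curves from bottom to top at the far left. Two arrangements are isomorphic if each curve meets the others in the same left-to-right order in both. We write $B_n$ for the number of isomorphism classes and put $b_n=\log_2B_n$.

Knuth \cite{Knuth} showed that $n^2/6-O(n)\le b_n\le 0.7925n^2+O(n)$ and conjectured that $b_n\le n^2/2+o(n^2)$. The constant in the upper bound now stands at $0.6496$ \cite{DallantUpper}. The constant in the lower bound was raised to $0.1887$ by Felsner and Valtr \cite{FV}, to $0.2083$ by Dumitrescu and Mandal \cite{DM}, and to $0.2604$ by Dallant \cite{Dallant}. Merging this last work with an independent one, Cort\'es K\"uhnast, Dallant, Felsner and Scheucher \cite{CDFS} reached $0.2721$, which is the best previous value we know of. Simulations of random rhombus tilings \cite{WDMB} suggest that the truth is near $0.41$. Here we show that $b_n>0.334n^2$ for large $n$.

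\paragraph*{Bundles of lines.}
The bounds of \cite{FV,DM,Dallant,CDFS} follow the pattern of a construction of Matou\v sek \cite[Sec.~6.2]{Matousek}. One takes several bundles of parallel lines and counts the ways to reroute them in the regions where at least three bundles overlap. The lines of each bundle are then made to cross one another far from all other bundles, and these crossings are counted recursively. A region where only two bundles overlap is a rigid grid and contributes nothing.

Our construction uses only such grids. It has four bundles of $m$ curves, and no three bundles overlap. Each bundle is crossed by $3m$ other curves, and we distribute its $\binom m2$ internal crossings among the gaps between them. The obstacle is that a cell of a grid cannot hold crossings of both bundles. We therefore begin by sharing out the cells as on a checkerboard, which leads to an exactly countable family (Sections~\ref{sec:networks} and~\ref{sec:counting}). We then let crossings move into unused cells of the other bundle. A simple rule for these moves gives the constant $0.3002$ (Section~\ref{sec:warmup}), and a more careful one gives $0.334$ (Section~\ref{sec:main}).

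The idea of gaining a bit by putting a crossing on either side of a third curve is already in \cite{Knuth,Matousek}. The networks we use are the duals of multitriangulations studied by Pilaud and Pocchiola \cite{PP}. Their enumeration and their links with Schubert polynomials and Dyck paths come from \cite{Jonsson,FK,SS}, and related distribution results are in \cite{ER}. We derive the precise statements we need from standard determinant formulas.

\section{Brick-wall networks}\label{sec:networks}

Throughout, $m$ is a large even integer, $s_i$ is the transposition of $i$ and $i+1$, and $\omega$ is the permutation reversing $1,\dots,m$. A reduced word for $\omega$ describes a wiring diagram of $m$ curves in which every pair crosses once. Exchanging consecutive letters $s_i,s_j$ with $|i-j|\ge2$ does not change this arrangement.

\begin{definition}
A \emph{site} is a pair of integers $(i,t)$ with $1\le i\le m-1$ and $i+t$ even. We call $i$ its \emph{position} and $t$ its \emph{time}, and give it the letter $s_i$. The \emph{word} of a finite set of sites lists their letters by increasing time (letters with equal times commute). A \emph{network} is a set of sites with times in $\{0,\dots,3m-1\}$ whose word is a reduced word for $\omega$. Its elements are its \emph{crossings}. We write $W_m$ for the number of networks.
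\end{definition}

\paragraph*{Fronts and rotation.}
A \emph{front} is a function $g$ on $\{1,\dots,m-1\}$ such that each $(i,g(i))$ is a site and $|g(i+1)-g(i)|=1$. For fronts $g\le h$, let $[g,h)$ be the set of sites $(i,t)$ with $g(i)\le t<h(i)$. One can turn $g$ into $h$ by repeatedly raising a local minimum by $2$, passing over the sites of $[g,h)$ in order of time.

Put $g^*(i)=g(m-i)+3m$. The sites available to a network form $[g_0,g_0^*)$, where $g_0(i)=i\bmod2$. We extend each network periodically by the map $(i,t)\mapsto(m-i,t+3m)$. The following fact is standard \cite{PP,CLS}.

\begin{lemma}\label{lem:rotate}
For every front $g$, restriction to $[g,g^*)$ is a bijection from the extended networks to the subsets of $[g,g^*)$ whose word is a reduced word for $\omega$.
\end{lemma}
\begin{proof}
This holds for $g_0$, and any two fronts are connected by raising local minima and lowering local maxima. Raising a local minimum at $i$ replaces a first letter $s_i$ of $[g,g^*)$ by a last letter $s_{m-i}$. Since $s_i\omega=\omega s_{m-i}$, a word $s_iv$ is a reduced word for $\omega$ if and only if $vs_{m-i}$ is one.
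\end{proof}

\paragraph*{A determinant.}
We use the double Schubert polynomials $\Sch_w(x;y)$; see \cite[Ch.~VI]{Macdonald} and \cite[Sec.~1]{AF}. We index the variables by $-M<j\le m+M$, with $M$ large, and let $\omega$ fix the indices outside $\{1,\dots,m\}$. Let $\partial_if=(f-s_if)/(x_i-x_{i+1})$, where $s_i$ acts on the $x$ variables. We need three known facts.
\begin{itemize}
\item $\partial_i\Sch_w=\Sch_{ws_i}$ if $ws_i$ is shorter than $w$, and $\partial_i\Sch_w=0$ otherwise.
\item $\Sch_w(y;y)$ is $1$ if $w$ is the identity, and $0$ otherwise.
\item The determinant formula for vexillary permutations gives
\begin{equation}\label{eq:vex}
\Sch_\omega(x;y)=\det\left([z^{m-2a+b}]\,\frac{\prod_{j\le m-a}(1-y_jz)}{\prod_{j\le a}(1-x_jz)}\right)_{1\le a,b\le m-1}.
\end{equation}
\end{itemize}

Given fronts $g\le h$, extend both to walks with steps $\pm1$ on $\{-M,\dots,m+M\}$, so that $g\le h$ with equality at both ends. Set $x_j=1$ if $h(j)>h(j-1)$ and $x_j=0$ otherwise, and define $y_j$ from $g$ in the same way. The next lemma is a special case of Billey's localization formula \cite{Billey}.

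\begin{lemma}\label{lem:det}
For every permutation $w$ of $\{1,\dots,m\}$, the value $\Sch_w(x;y)$ is the number of subsets of $[g,h)$ whose word is a reduced word for $w$. For $w=\omega$ this number is
\[
\det\bigl([z^{m-2a+b}](1-z)^{-\varphi_a}\bigr)_{1\le a,b\le m-1},\qquad \varphi_a=a+\tfrac12\bigl(h(a)-g(m-a)-m\bigr).
\]
\end{lemma}
\begin{proof}
We raise the extended $g$ to the extended $h$ one local minimum at a time, allowing all letters and all permutations of the larger index set. The first claim holds before any step is made. A step at $i$ changes $(x_i,x_{i+1})$ from $(0,1)$ to $(1,0)$, and so adds $\partial_i\Sch_w$, evaluated before the step, to $\Sch_w$. The number of reduced subwords for $w$ obeys the same recurrence when the letter $s_i$ is appended. Reduced words for a permutation of $\{1,\dots,m\}$ use only $s_1,\dots,s_{m-1}$, so the first claim follows. For the second, $\sum_{j\le a}x_j-\sum_{j\le m-a}y_j=\varphi_a$, so the fraction in \eqref{eq:vex} equals $(1-z)^{-\varphi_a}$.
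\end{proof}

\section{Counting networks with prescribed crossings}\label{sec:counting}

\paragraph*{Fans of Dyck paths.}
A \emph{fan} is a sequence of $m$ Dyck paths from $(0,0)$ to $(2m,0)$, each weakly above the previous one. For $Y\subseteq\{1,\dots,m-1\}$, let $\Delta_Y$ be the determinant of Lemma~\ref{lem:det} with $\varphi_a=m+a-1$ for $a\in Y$ and $\varphi_a=m+a$ otherwise.

The sequence $\varphi$ is nondecreasing. By the flagged Jacobi--Trudi identity \cite{Wachs}, $\Delta_Y$ therefore counts the semistandard tableaux of shape $(m-1,\dots,1)$ whose entries in row $a$ are at most $\varphi_a$. Subtract $a$ from the entries of row $a$. For $j=0,\dots,m-1$, the boxes with entry at most $j$ then form nested subdiagrams of the staircase, and their boundaries form a fan. The lowest path touches $(2a,0)$ exactly when the largest subdiagram contains all of row $a$. So $\Delta_Y$ is the number of fans whose lowest path touches $(2a,0)$ for every $a\in Y$.

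In particular, $W_m=\Delta_\emptyset$ is the number of fans. By the product formula of de Sainte-Catherine and Viennot \cite{SCV}, this number is
\[
W_m=\prod_{1\le i\le j\le m-1}\frac{2m+i+j}{i+j}.
\]
Since $\frac12\int_0^1\!\int_0^1\log_2\frac{2+u+v}{u+v}\,du\,dv=8-\frac92\log_23$, we obtain
\begin{equation}\label{eq:W}
\log_2W_m=(c_0+o(1))m^2,\qquad c_0=8-\tfrac92\log_23>0.86766 .
\end{equation}

We call three sites $v_a=(a,t_a)$, $a\in\{i-1,i,i+1\}$, a \emph{triple} if $|t_{i-1}-t_i|=|t_{i+1}-t_i|=1$.

\begin{lemma}\label{lem:triple}
Fix a triple. The set of $a\in\{i-1,i,i+1\}$ for which $v_a$ is a crossing of a uniformly random network has the same distribution as the set of such $a$ for which the lowest path of a uniformly random fan avoids $(2a,0)$.
\end{lemma}
\begin{proof}
Let $Z=\{i-1,i,i+1\}$. By inclusion--exclusion, it suffices to show for each $Y\subseteq Z$ that exactly $\Delta_Y$ networks contain no $v_a$ with $a\in Y$.

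Suppose first that $Y$ is an interval, or that $Y=\{i-1,i+1\}$ and $t_{i-1}=t_{i+1}$. There is then a front $h$ with $h(a)=t_a+2$ for $a\in Y$, and $h(c)=t_a+1$ whenever $c\notin Y$ is adjacent to $a\in Y$. Lowering $h$ by $2$ on $Y$ gives another front $h'$. Let $g$ be the front with $g^*=h$. Then $[g,h')$ is $[g,h)$ with the sites $v_a$, $a\in Y$, removed. Lemmas~\ref{lem:rotate} and~\ref{lem:det} give the count $\Delta_Y$.

There remains the case $Y=\{i-1,i+1\}$ with $t_{i-1}\ne t_{i+1}$. Networks and fans are both symmetric under $a\mapsto m-a$, so we may assume $t_{i-1}<t_i<t_{i+1}$. Take the fronts $g,h,h'$ defined above for the set $Z$. The networks which contain $v_i$ but neither $v_{i-1}$ nor $v_{i+1}$ correspond to reduced words for $\omega s_i$ in $[g,h')$. Their number is the value of $\partial_i\Sch_\omega$ for the fronts $g,h'$. Only row $i$ of \eqref{eq:vex} fails to be symmetric in $x_i$ and $x_{i+1}$, and $\partial_i$ multiplies its series by $z/(1-x_{i+1}z)$. Here $x_{i+1}=1$, so this factor is $\frac1{1-z}-1$, and the number is $\Delta_Y-\Delta_Z$. Adding the $\Delta_Z$ networks which avoid all three sites gives $\Delta_Y$.
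\end{proof}

\paragraph*{Limiting probabilities.}
For $0<\xi<1$, let $\tau=\sqrt{\xi(1-\xi)/2}$ and
\[
I_d=\int_0^\tau\frac{z^{2d}\,dz}{(1+z^2)^{d+2}}\quad(d=0,1,2),\qquad
J_d=\int_\tau^\infty\frac{(1+z^2)^{d-2}}{z^{2d}}\,dz\quad(d=1,2).
\]
Define the following functions of $\xi$:
\begin{align*}
p_1&=\tfrac4\pi I_0, \qquad p_2=\tfrac{16}{\pi^2}(I_0^2+I_1J_1),\qquad p_2'=\tfrac{16}{\pi^2}(I_0^2+I_2J_2),\\
p_3&=\tfrac{64}{\pi^3}\bigl(I_0^3+2I_0I_1J_1+I_0I_2J_2+I_2J_1^2-I_1^2J_2\bigr).
\end{align*}

\begin{proposition}\label{prop:local}
Consider a triple whose middle position satisfies $i/m\to\xi$ as $m\to\infty$. The probability that given sites of the triple are all crossings of a uniformly random network tends to $p_1$ for one site, to $p_2$ for two adjacent sites, to $p_2'$ for the two outer sites, and to $p_3$ for all three.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:triple}, we need the probability that the lowest path of a fan avoids the points $(2a,0)$, $a\in X$, for a given set $X$.

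Number the paths $r=0,\dots,m-1$ from the bottom. Raise path $r$ by $2r$ and extend it to a Dyck path from $(-2r,0)$ to $(2m+2r,0)$. This identifies fans with families of vertex-disjoint paths. By the Lindstr\"om--Gessel--Viennot lemma \cite{Lindstrom,GV}, their number is $\det H$, where $H=(C_{m+r+r'})_{0\le r,r'<m}$ and $C_j$ is the $j$th Catalan number, taken to be $0$ for $j<0$. To forbid a point, we add it both as a source and as a sink. Taking a Schur complement, the desired probability is $\det(K_{ij})_{i,j\in X}$, where
\[
K_{ij}=C_{j-i}-\sum_{0\le r,r'<m}C_{m-i+r}\,(H^{-1})_{rr'}\,C_{j+r'} .
\]

Write $\langle f\rangle=\frac2\pi\int_0^1f(s)s^{-1/2}(1-s)^{1/2}\,ds$, so that $C_j=4^j\langle s^j\rangle$ for $j\ge0$. The form $(f_1,f_2)\mapsto\langle s^mf_1f_2\rangle$ is diagonalized by the Jacobi polynomials $P_r$, defined by
\[
s^{m-1/2}(1-s)^{1/2}P_r(s)=\frac{d^r}{ds^r}\bigl[s^{m+r-1/2}(1-s)^{r+1/2}\bigr].
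\]
Consequently
\[
4^{i-j}K_{ij}=4^{i-j}C_{j-i}-\sum_{r=0}^{m-1}\theta_r(i,j),\qquad
\theta_r(i,j)=\frac{\langle s^{m-i}P_r\rangle\langle s^jP_r\rangle}{\langle s^mP_r^2\rangle}.
\]
Let $(u)_r$ denote the rising factorial and $\mathrm B$ the beta function. Integrating by parts $r$ times gives
\[
\langle s^jP_r\rangle=\tfrac2\pi(m-j)_r\,\mathrm B(j+\tfrac12,r+\tfrac32),\qquad
\langle s^mP_r^2\rangle=\tfrac2\pi\,r!\,(m+r+1)_r\,\mathrm B(m+r+\tfrac12,r+\tfrac32).
\]
With $i'=m-i$ and $\gamma(u)=\Gamma(u+\frac12)/\Gamma(u)$, it follows that
\begin{align*}
\theta_r(i,i)&=\frac2\pi\cdot\frac{\gamma(i)\gamma(i')\gamma(r+1)\gamma(m+r+\frac12)\,(m+2r+1)}{(i+r)(i+r+1)(i'+r)(i'+r+1)},\\
\frac{\theta_r(i,j+1)}{\theta_r(i,j)}&=\frac{(j+\frac12)(m-j-1)}{(j+r+2)(m-j+r-1)}.
\end{align*}

Put $A=\xi(1-\xi)$, $\rho=r/m$ and $R=\rho(1+\rho)$, so that $(\xi+\rho)(1-\xi+\rho)=A+R$. We have $\gamma(u)=\sqrt u+O(1)$. Hence, for fixed $d$ and uniformly in $r$,
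\[
m\,\theta_r(i,i+d)=\frac2\pi\cdot\frac{\sqrt{AR}\,(1+2\rho)}{(A+R)^2}\Bigl(\frac A{A+R}\Bigr)^d+o(1).
\]
The sum over $r$ is a Riemann sum. Using $dR=(1+2\rho)\,d\rho$ and substituting $R=A/z^2$, we find that it tends to
\[
\frac4\pi\int_\tau^\infty\frac{z^{2d}\,dz}{(1+z^2)^{d+2}}.
\]
For $d\ge0$, the same expression with lower limit $0$ equals $4^{-d}C_d$, as the substitution $s=z^2/(1+z^2)$ shows. The factors $4^{i-j}$ do not affect principal minors. So the probabilities tend to the principal minors of
\[
\frac4\pi\begin{pmatrix}I_0&I_1&I_2\\-J_1&I_0&I_1\\-J_2&-J_1&I_0\end{pmatrix},
\]
and these are $p_1,p_2,p_2'$ and $p_3$.
\end{proof}

Let $q_1,q_2,q_2',q_3$ be the integrals of $p_1,p_2,p_2',p_3$ over $0<\xi<1$. A network uses $\binom m2$ of the $3\binom m2$ available sites, so $q_1=1/3$ by dominated convergence. In Section~\ref{sec:numerics} we check that
\begin{equation}\label{eq:q}
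0.142\le q_2\le0.143,\qquad q_2'\le0.127,\qquad q_3\le0.066 .
\end{equation}

\section{Warm-up construction}\label{sec:warmup}

\paragraph*{Four bundles and six boards.}
Take thin strips around the four lines $y=2kx-k^2$, $k=1,\dots,4$, oriented from left to right. They overlap in six disjoint parallelograms, which we call \emph{boards}, and each strip meets the other three in increasing order of index. Strip $k$ will carry a bundle of $m$ curves, which cross one another according to a network $N_k$.

In the board of strips $k<l$, call bundle $k$ \emph{red} and bundle $l$ \emph{blue}. Choose affine coordinates in which the board is $[-\frac12,m+\frac12]^2$, the red bundle runs in the positive $x$-direction, and the blue bundle runs in the positive $y$-direction. The \emph{cell} $(x,y)\in\{0,\dots,m\}^2$ is the unit square centered at that point. The $m$ horizontal and $m$ vertical lines separating the cells are the red and blue \emph{tracks}. Color a cell red if $x+y$ is odd, and blue otherwise.

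For $e=0,1,2$, the crossings $(i,t)$ of $N_k$ with $em\le t<(e+1)m$ are assigned to the $(e+1)$st board along strip $k$, as follows.
\begin{itemize}
\item If bundle $k$ is red there, the crossing starts in the cell with $x=t-em+1$ and $y\in\{i,m-i\}$.
\item If it is blue there, the crossing starts in the cell with $y=t-em$ and $x\in\{i,m-i\}$.
\end{itemize}
The choice between $i$ and $m-i$ is the one which puts the cell between the $i$th and $(i+1)$st tracks of the strip, counted from below in the original plane. Since $m$ is even, every crossing starts in a cell of its own color.

The \emph{label} of a crossing is $em+x$ if it is red and $em+y$ if it is blue, where $(x,y)$ is its cell. Along each strip, the boards where the bundle is blue come first. So the initial label is a strictly increasing function of the time $t$.

A crossing is \emph{mobile} if both coordinates of its starting cell lie in $[2,m-2]$. A mobile red crossing at $(x,y)$ may \emph{advance} to $(x+1,y)$ or \emph{retreat} to $(x-1,y)$. Its \emph{parents} are the red crossings, if any, which start at $(x-1,y\pm1)$. Its \emph{blocker} is the blue crossing, if any, which starts at $(x+1,y)$. For blue crossings, exchange the colors and the coordinates in these definitions.

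\begin{definition}
A \emph{configuration} consists of networks $N_1,\dots,N_4$ and a decision, for each mobile crossing, to advance, retreat or stay, such that:
\begin{enumerate}
\item[(i)] no cell ends up with crossings of both colors;
\item[(ii)] every retreating crossing has at least one parent, and none of its parents advances.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:inject}
There are at most $B_{4m}$ configurations.
\end{proposition}
\begin{proof}
We first draw an arrangement from a configuration. Sort the crossings of each bundle by final label, breaking ties by time. Let $v,v'$ be crossings of the same bundle whose positions differ by at most $1$, with $v$ earlier than $v'$. Their initial labels differ by at least $1$. Their final labels could be in the opposite order only if $v'$ retreats and $v$ is a parent of $v'$ which advances, and (ii) excludes this. So the sorting only exchanges commuting letters, and describes the same wiring diagram as the network.

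Run the curves along the tracks. For each red crossing, pull the two curves on the horizontal sides of its final cell into the cell and let them cross. Do this over a short $x$-interval away from the vertical sides, using disjoint intervals in the sorted order. Treat blue crossings symmetrically. Any two curves of one bundle now cross exactly once.

By (i), red and blue curves meet only where two tracks meet. At each such point, the red curve passes from the left of the blue curve to its right. A blue curve separates the board, so a red curve cannot cross it twice in this direction. As a red curve passes through $m$ such points, it crosses every blue curve exactly once. We thus have $4m$ curves crossing pairwise once, which can be redrawn as a wiring diagram \cite{Goodman}.

We now recover the configuration from the order of the crossings along the curves. This order gives the wiring diagram of each bundle, and so the position of each of its crossings. It also gives the final label of each crossing, which is the number of curves of other bundles met earlier by either of its two curves. A crossing whose final label is a multiple of $m$ has not moved. For any other crossing, the label and the position determine the final cell, and the crossing has moved if and only if this cell has the other color.

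Suppose $v$ has moved and has final label $\ell$. If it retreated, then by (ii) one of its curves has an earlier crossing of the same network with initial label $\ell$, namely a parent. If it advanced, all earlier crossings of the network on its curves have initial labels less than $\ell-1$. By induction along the wiring diagram, we recover every initial label. These determine the networks and all the moves.
\end{proof}

\paragraph*{A first bound.}
From now on, $N_1,\dots,N_4$ are independent and uniformly random. We will repeatedly use the following \emph{averaging rule}. Consider a red cell $(x,y)$, a condition on the red crossings starting near it, and a condition on the blue crossings starting near it. Suppose each condition involves only sites of one triple. The two conditions are independent. By Proposition~\ref{prop:local}, their limiting probabilities are functions $p(y/m)$ and $\tilde p(x/m)$; the choice between $i$ and $m-i$ is irrelevant because $\tau$ is symmetric under $\xi\mapsto1-\xi$. By dominated convergence, the expected number of red cells of the board satisfying both conditions is $(\int p\cdot\int\tilde p+o(1))\,m^2/2$. The same holds for blue cells. Summing over six boards and two colors gives
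\[
\Bigl(\int_0^1p\cdot\int_0^1\tilde p+o(1)\Bigr)\,6m^2 .
\]
The $O(m)$ cells within constant distance of a border can be ignored.

Let $U$ be the number of mobile crossings without a blocker. Advancing any subset of them gives a configuration, and $\mathbb E U=(q_1(1-q_1)+o(1))6m^2=(\frac43+o(1))m^2$. By Jensen's inequality and \eqref{eq:W},
\[
b_{4m}\ge\log_2\bigl(W_m^4\,\mathbb E\,2^U\bigr)\ge\bigl(4c_0+\tfrac43-o(1)\bigr)m^2 .
\]
As $(4c_0+\frac43)/16>0.3002$, this already improves on \cite{CDFS}.

\section{The main construction}\label{sec:main}

The warm-up misses two kinds of moves. A crossing can advance once its blocker has left, and a crossing can retreat to the same label as a parent. We exploit both by building a random configuration in two rounds. We describe the rules for red crossings; those for blue crossings are symmetric.

\begin{description}
\item[Round 1.] Give each mobile crossing an independent fair coin, and process the crossings of each board by decreasing $x+y$. A mobile crossing is \emph{free} if it has no blocker or its blocker has advanced. A free crossing advances if its coin shows heads. All other crossings stay.
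\item[Round 2.] A mobile red crossing at $(x,y)$ is \emph{eligible} if, at the end of Round~1, it has not advanced, it has at least one parent, none of its parents has advanced, and the cell $(x-1,y)$ holds no blue crossing. Each eligible crossing retreats independently with probability $1/2$.
\end{description}

Condition (ii) holds by construction. For (i), consider a blue cell. A blue crossing can end there only by starting there and never moving, and in that case neither round lets a red crossing enter. The same applies to red cells. So the outcome is a configuration.

Let $X_1$ and $X_2$ be the numbers of free and of eligible crossings. Both are determined by the outcome, and the outcome has probability $W_m^{-4}2^{-X_1-X_2}$. The entropy of a random variable is at most the logarithm of the size of its support. Proposition~\ref{prop:inject} therefore gives
\begin{equation}\label{eq:entropy}
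b_{4m}\ge4\log_2W_m+\mathbb EX_1+\mathbb EX_2 .
\end{equation}
To bound the two expectations, we consider a red crossing $v$ starting at $(x,y)$, far enough from the border that all crossings mentioned below are mobile.

\paragraph*{Free crossings.}
The blocker of $v$, the blocker of that blocker, and so on, can only start in the cells
\[
(x+1,y),\quad(x+1,y+1),\quad(x+2,y+1),\quad(x+2,y+2),\quad\dots
\]
Let $\chi_r$ be the indicator that the first $r$ of these cells are all initially occupied. If the chain of blockers has length exactly $r\le3$, then $v$ is free with probability $2^{-r}$. So, given the networks, $v$ is free with probability at least
\[
1-\tfrac12\chi_1-\tfrac14\chi_2-\tfrac18\chi_3-\tfrac18\chi_4 .
\]
The red cells $(x,y),(x+1,y+1),(x+2,y+2)$ correspond to a triple of the red network. The blue cells $(x+1,y),(x+2,y+1)$ correspond to adjacent sites of a triple of the blue network. The averaging rule gives $\mathbb EX_1\ge(c_1-o(1))6m^2$, where
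\[
c_1=q_1-\tfrac12q_1^2-\tfrac14q_2q_1-\tfrac18q_2^2-\tfrac18q_3q_2 .
\]
By \eqref{eq:q} and $q_1=1/3$, we have $c_1>0.2621$.

\paragraph*{Eligible crossings.}
The neighborhood of $v$ is shown below, with $x$ increasing to the right and $y$ upwards:
\[
\begin{array}{|c|c|c|}\hline u_+&\mathsf N&\\\hline \mathsf W&v&\mathsf E\\\hline u_-&\mathsf S&\\\hline\end{array}
\]
Here $u_+$ and $u_-$ are the possible parents of $v$, and $\mathsf N,\mathsf E,\mathsf S,\mathsf W$ are the possible blue crossings in the four adjacent cells. Let $\beta_{\mathsf N},\beta_{\mathsf E},\beta_{\mathsf S},\beta_{\mathsf W}$ indicate which of these blue crossings are initially present. Fix the networks. We give a sufficient condition for each requirement of eligibility.
\begin{itemize}
\item The crossing $v$ does not advance if its coin shows tails, or if $\mathsf E$ is present and its coin shows tails. This has probability $(2+\beta_{\mathsf E})/4$.
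\item Likewise $u_+$, if present, does not advance if its coin shows tails, or if $\mathsf N$ is present and its coin shows tails. This has probability $(2+\beta_{\mathsf N})/4$.
\item Suppose $u_-$ is present. If $\mathsf S$ is present too, then $\mathsf S$ is the blocker of $u_-$ and $v$ is the blocker of $\mathsf S$, so $u_-$ cannot advance unless $v$ does. Otherwise we require the coin of $u_-$ to show tails. This contributes a factor $(1+\beta_{\mathsf S})/2$.
\item If $u_+$ is present, we require $\mathsf W$ to be absent, which contributes a factor $1-\beta_{\mathsf W}$. If $u_+$ is absent, then $\mathsf W$ has no blocker, and it suffices that $\mathsf W$ is absent or its coin shows heads. This contributes a factor $(2-\beta_{\mathsf W})/2$.
\end{itemize}
These conditions involve disjoint sets of coins, so their probabilities multiply. The products are listed in Table~\ref{tab:eligible}. In its last row we also used $(2+\beta_{\mathsf N})(1+\beta_{\mathsf S})\ge2+\beta_{\mathsf N}+2\beta_{\mathsf S}$.

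\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\toprule
Parents & Red average & Lower bound on the probability & Blue average\\\midrule
$u_+$ only & $q_2-q_3$ & $\frac1{16}(1-\beta_{\mathsf W})(2+\beta_{\mathsf N})(2+\beta_{\mathsf E})$ & $\frac1{16}(4-q_2-2q_2'-q_3)$\\
$u_-$ only & $q_2-q_3$ & $\frac1{16}(2-\beta_{\mathsf W})(1+\beta_{\mathsf S})(2+\beta_{\mathsf E})$ & $\frac1{16}(4+4q_1-q_2'-q_3)$\\
both & $q_3$ & $\frac1{32}(1-\beta_{\mathsf W})(2+\beta_{\mathsf N}+2\beta_{\mathsf S})(2+\beta_{\mathsf E})$ & $\frac1{32}(4+4q_1-3q_2-2q_2'-3q_3)$\\
\bottomrule
\end{tabular}
\caption{Contributions to the expected number of eligible crossings.}\label{tab:eligible}
\end{table}

The sites of $u_-,v,u_+$ form a red triple, which gives the second column. The sites of $\mathsf W,\mathsf N,\mathsf E$ form a blue triple, and so do those of $\mathsf W,\mathsf S,\mathsf E$. No monomial in the third column contains both $\beta_{\mathsf N}$ and $\beta_{\mathsf S}$, so the averaging rule applies to each monomial. A single $\beta$ averages to $q_1$, the product $\beta_{\mathsf W}\beta_{\mathsf E}$ to $q_2'$, any other product of two to $q_2$, and a product of three to $q_3$. This gives the last column.

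Hence $\mathbb EX_2\ge(c_2-o(1))6m^2$, where
\[
c_2=(q_2-q_3)\,\frac{8+4q_1-q_2-3q_2'-2q_3}{16}+q_3\,\frac{4+4q_1-3q_2-2q_2'-3q_3}{32}.
\]
By \eqref{eq:q}, the two fractions exceed $0.5423$ and $0.1391$, and $q_2>q_3\ge0$. Therefore
\[
c_2\ge0.5423\,q_2-0.4032\,q_3\ge0.5423\cdot0.142-0.4032\cdot0.066>0.0503 .
\]

\paragraph*{Putting everything together.}
We have
\[
4c_0+6(c_1+c_2)>4\cdot0.86766+6\cdot0.3124>5.345 .
\]
With \eqref{eq:W} and \eqref{eq:entropy}, this proves the following.

\begin{theorem}
For all sufficiently large even $m$, we have $b_{4m}>5.345\,m^2$.
\end{theorem}

The sequence $B_n$ is nondecreasing, and $5.345/16>0.334$. Taking $m=2\lfloor n/8\rfloor$ yields our main result.

\begin{corollary}
For all sufficiently large $n$, there are more than $2^{0.334n^2}$ non-isomorphic simple arrangements of $n$ pseudolines.
\end{corollary}

\section{Numerical estimates}\label{sec:numerics}

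It remains to verify \eqref{eq:q}. We have $J_1=1/\tau-\pi/2+\arctan\tau$ and $J_2=1/(3\tau^3)$. For $u\ge0$ and $k>0$, the Taylor polynomials of $(1+u)^{-k}$ are alternately upper and lower bounds. Integrating them and using $\tau^2\le1/8$, we get
\begin{gather*}
\tau-\tfrac23\tau^3+\tfrac12\tau^5\le I_0\le\tau-\tfrac23\tau^3+\tfrac35\tau^5,\\
\tfrac13\tau^3-\tfrac35\tau^5+\tfrac7{10}\tau^7\le I_1\le\tfrac13\tau^3-\tfrac35\tau^5+\tfrac67\tau^7,\qquad
0\le I_2\le\tfrac15\tau^5-\tfrac37\tau^7,\\
\tfrac1\tau-\tfrac\pi2+\tau-\tfrac13\tau^3\le J_1\le\tfrac1\tau-\tfrac\pi2+\tau .
\end{gather*}
All the lower bounds are nonnegative, so these inequalities can be multiplied. The products we need are then bounded by polynomials in $\tau$. The moments $\mu_j=\int_0^1\tau^j\,d\xi$ are beta integrals, given by
\[
\mu_0=1,\qquad\mu_1=\frac{\pi}{8\sqrt2},\qquad\mu_{j+2}=\frac{j+2}{8(j+3)}\,\mu_j .
\]
For example, $\int_0^1I_2J_2\,d\xi\le\frac1{15}\mu_2-\frac17\mu_4=\frac1{180}-\frac1{840}$. Table~\ref{tab:integrals} lists all the resulting bounds, rounded outwards.

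\begin{table}[ht]
\centering
\begin{tabular}{lcc@{\qquad\qquad}lcc}
\toprule
Integrand & Lower & Upper & Integrand & Lower & Upper\\\midrule
$I_0^2$ & $0.07344$ & $0.07362$ & $I_0I_1J_1$ & & $0.00414$\\
$I_1J_1$ & $0.01423$ & $0.01440$ & $I_0I_2J_2$ & & $0.00127$\\
$I_2J_2$ & & $0.00437$ & $I_2J_1^2$ & & $0.00149$\\
$I_0^3$ & & $0.02146$ & $I_1^2J_2$ & $0.00067$ & \\
\bottomrule
\end{tabular}
\caption{Bounds on integrals over $0<\xi<1$.}\label{tab:integrals}
\end{table}

Since $1.6211<16/\pi^2<1.6212$ and $64/\pi^3<2.0641$, we conclude that
\begin{gather*}
0.1421<1.6211\cdot0.08767\le q_2\le1.6212\cdot0.08802<0.1428,\\
q_2'\le1.6212\cdot0.07799<0.1265,\qquad q_3\le2.0641\cdot0.03183<0.0658 .
\end{gather*}
This proves \eqref{eq:q}.

\section{Discussion}

Our constant is still well below the value suggested by \cite{WDMB}, and we see several places where the construction is wasteful.
\begin{itemize}
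\item All our coins are fair, and no crossing moves by more than one cell. Biased coins and longer retreats should give small gains. Analyzing longer moves would require probabilities of patterns larger than a triple.
\item The crossings of a random network are sparse near the two edges of its bundle, so the cells there are underused.
\item No three of our bundles overlap, so we make no use of the reroutings which drive the bounds in \cite{FV,DM,Dallant,CDFS}. It would be interesting to combine the two sources of freedom, for instance by sending further bundles diagonally through the boards.
\end{itemize}

\end{document}
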